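\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The optimal anisotropic Poincar\'e inequality]
{A short proof of the optimal anisotropic Poincar\'e inequality and of its
equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Xia that the first nonzero
Neumann eigenvalue of the Finsler-Laplacian on a smooth convex domain is at
least $\pi^2/d_F^2$, with equality only in dimension one. The estimate is
obtained by bisection, in a form where the width of the domain replaces the
norm. In this form it implies its own strictness, by one further cut. The
proof uses neither the eigenvalue equation nor regularity theory.

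\medskip
\noindent
{\rm Keywords.} Finsler-Laplacian, Neumann eigenvalue, Poincar\'e inequality,
width, rigidity.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the first Neumann eigenvalue of the anisotropic counterpart
of the Laplacian. Let $F$ be a norm on $\R^n$ of class
$C^1(\R^n\setminus\{0\})$, with gradient $DF$. The associated
\emph{Finsler-Laplacian} is
\[
Qu=\operatorname{div}\big(F(\nabla u)\,DF(\nabla u)\big).
\]
On a smooth bounded domain $\Omega\subset\R^n$ with outer normal $\nu$,
consider the problem
\[
-Qu=\lambda u\quad\text{in }\Omega,\qquad
\langle F(\nabla u)\,DF(\nabla u),\nu\rangle=0\quad\text{on }\partial\Omega,
\]
in its weak form. The least positive eigenvalue is
\begin{equation}\label{rayleigh}
\lambda_1^N=\min\left\{\frac{\int_\Omega F^2(\nabla u)\,dx}{\int_\Omega u^2\,dx}
\ \bigg|\ 0\neq u\in W^{1,2}(\Omega),\ \int_\Omega u\,dx=0\right\},
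\end{equation}
where the minimum is attained by Rellich's theorem and the convexity of $F^2$.
We work with \eqref{rayleigh} only.

Three geometric notions are needed. The boundary $\partial\Omega$ is
\emph{weakly convex} if its second fundamental form is nonnegative. As is
classical, this means that the domain $\Omega$ is convex. The \emph{diameter}
of $\Omega$ is measured in the dual norm:
\[
F^0(x)=\sup_{\xi\neq0}\frac{\langle\xi,x\rangle}{F(\xi)},\qquad
d_F=\max_{x,y\in\overline\Omega}F^0(y-x).
\]
Finally, the \emph{width} of a bounded convex domain $K$ is the norm
\[
w_K(\xi)=\max_{x,y\in\overline K}\langle\xi,y-x\rangle .
\]
Directly from these definitions,
\begin{equation}\label{width}
w_K(\xi)\le w_\Omega(\xi)\le d_F\,F(\xi)\qquad\text{whenever }K\subset\Omega.
\end{equation}

Our aim is to prove the main theorem of \cite{WX}.

\begin{theorem}[Wang--Xia]\label{main}
Let $F\in C^1(\R^n\setminus\{0\})$ be a norm, and let $\Omega\subset\R^n$ be a
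smooth bounded domain with weakly convex boundary. Then
\begin{equation}\label{N}
\lambda_1^N\ge\frac{\pi^2}{d_F^2}.
\end{equation}
The two sides are equal exactly when $n=1$, that is, when $\Omega$ is a segment.
\end{theorem}

For the Euclidean norm, \eqref{N} is the inequality of Payne and Weinberger
\cite{PW}; see also \cite{Be}. Wang and Xia proved \eqref{N} with a Bochner
formula and the gradient comparison method of Kr\"oger \cite{Kr} and Bakry--Qian
\cite{BQ}. Estimates of this type can also be reached by two-point maximum
principles \cite{AC,AX}, which again require regularity of the eigenfunction.
The closest earlier work is that of Della Pietra, Gavitone and Piscitelli
\cite{DGP}. They proved \eqref{N}, with general exponents and log-concave
weights, by combining the Payne--Weinberger partition with a one-dimensional
inequality of Ferone, Nitsch and Trombetti \cite{FNT}.

The equality case is not treated in \cite{DGP}. In \cite{WX} it is handled,
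following Hang and Wang \cite{HW}, by the strong maximum principle, Hopf's lemma
and an analysis of the Hessian of the eigenfunction. That argument is written
for strongly convex $C^3$ norms, and a strict inequality need not survive the
approximation of a $C^1$ norm by such norms. For the Euclidean norm, Amato,
Bucur and Fragal\`a \cite{ABF1,ABF2} proved strictness in a quantitative form,
through a detailed study of partitions into many thin cells.

The idea of the present proof is to keep the width in the inequality:
\begin{equation}\label{W}
\pi^2\int_Ku^2\,dx\le\int_Kw_K(\nabla u)^2\,dx
\qquad\text{if }\int_Ku\,dx=0.
\end{equation}
This is just \eqref{N} for the possibly nonsmooth norm $F=w_K$, but it has the
advantage that the norm decreases when the domain is cut. If equality held in
\eqref{N}, then no cut preserving the condition $\int u=0$ could decrease the
width in the direction of $\nabla u$. An elementary picture in the plane
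produces a cut that does. To our knowledge this argument is new. It replaces all
the elliptic theory in the equality case and applies directly to $C^1$ norms.
Its starting point, that the pieces of an extremal domain are extremal, appears
in \cite{BCKT,ABF1}.

Our proof of \eqref{W} is a shortened form of the bisection method of \cite{PW}.
Instead of building a partition by area-halving cuts in $n-1$ successive
coordinate systems, we follow one nested sequence of halves, a device of Lov\'asz
and Simonovits \cite{LS}. In dimension one we apply Wirtinger's inequality to a
primitive of the function, so that the Sturm--Liouville problems and the
smoothing of the weight in \cite{PW,Be,FNT} are not needed. This is a dual form
of the substitution in \cite{PW}; for concave weights the same computation
occurs in \cite[Lemma 3.1]{LSW}.

Section \ref{Pre} contains two lemmas. Section \ref{Sharp} proves \eqref{W} and
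then Theorem \ref{main}. The separate Dirichlet estimate of \cite{WX} is not
discussed.

\section{Preliminary}\label{Pre}

In this section $K\subset\R^n$ is a bounded convex domain. We write
$M_K(g)=|K|^{-1}\int_Kg\,dx$ and $\Var_K(g)=M_K(g^2)-M_K(g)^2$. Besides basic
facts on Sobolev spaces, we use two classical results.
\begin{itemize}
\item \emph{Wirtinger's inequality.} If $y$ is Lipschitz on a compact interval
$J$ and vanishes at both ends, then $\pi^2\int_Jy^2\le|J|^2\int_Jy'^2$.
\item \emph{Brunn's theorem} (see \cite{Ga}). The $(n-1)$-dimensional volume
$\rho(t)$ of $K\cap\{x_1=t\}$ is log-concave on the open interval where it is
positive. For $n=1$ we set $\rho=1$ on $K$.
\end{itemize}

Let $u\in L^1(K)$ with $\int_Ku=0$. The \emph{halves} of $K$ determined by a
hyperplane $H$ are the components of $K\setminus H$. They are convex domains,
and there is only one if $H$ misses $K$. We call $H$ \emph{balanced} if $u$ has
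integral zero on each half.

\begin{lemma}\label{cut}
Let $P:\R^n\to\R^2$ be affine and onto. Through every point $z\in\R^2$ there is
a line $L$ such that $P^{-1}(L)$ is balanced.
\end{lemma}

\begin{proof}
The integral of $u$ over $\{x\in K\mid\langle P(x)-z,\theta\rangle>0\}$ is a
continuous function of $\theta\in S^1$. It is odd because $\int_Ku=0$, so it
has a zero $\theta$. Take $L=z+\theta^\perp$.
\end{proof}

The second lemma is \eqref{W} for functions of one variable.

\begin{lemma}\label{oneD}
For every $f\in C^1(\R)$,
\[
\pi^2\Var_K\big(f(x_1)\big)\le w_K(e_1)^2\,M_K\big(f'(x_1)^2\big).
\]
\end{lemma}

\begin{proof}
The interval $\{\rho>0\}$ has length $w_K(e_1)$. Exhaust it by compact intervals
$J$, and on each of them subtract from $f$ its weighted mean. It then suffices
to show that
\begin{equation}\label{J}
\pi^2\int_Jf^2\rho\le|J|^2\int_Jf'^2\rho\qquad\text{if }\int_Jf\rho=0.
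\end{equation}
On $J$ we have $\rho=e^{-2V}$ with $V$ convex and Lipschitz. The function
\[
y(t)=e^{V(t)}\int_{\min J}^tf\rho
\]
vanishes at both ends of $J$ and satisfies $y'-V'y=fe^{-V}$. Since $V'$ is
nondecreasing, integration by parts gives
$-\int_JV'(y^2)'=\int_Jy^2\,dV'\ge0$. Hence
\[
\int_Jf^2\rho=\int_J(y'-V'y)^2\ge\int_Jy'^2\ge\frac{\pi^2}{|J|^2}\int_Jy^2 .
\]
As $f\rho=(e^{-V}y)'$, another integration by parts and the Cauchy--Schwarz
inequality yield
\[
\Big(\int_Jf^2\rho\Big)^2=\Big(\int_Jf'e^{-V}y\Big)^2
\le\int_Jf'^2\rho\,\int_Jy^2 .
\]
The last two displays imply \eqref{J}.
\end{proof}

\section{Sharp estimate of the first Neumann eigenvalue}\label{Sharp}

Both parts of Theorem \ref{main} will follow from the width inequality.

\begin{theorem}\label{widththm}
Inequality \eqref{W} holds for every bounded convex domain $K\subset\R^n$ and
every $u\in W^{1,2}(K)$ with $\int_Ku=0$.
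\end{theorem}

\begin{proof}
By density we may take $u\in C^1(\R^n)$. The case $n=1$ is Lemma \ref{oneD}, so
let $n\ge2$. Put $g=\pi^2u^2-w_K(\nabla u)^2$ and suppose that
$\delta:=M_K(g)>0$.

Enumerate the pairs $(P_j,z_j)$, $j\ge1$, consisting of a projection onto two of
the coordinates and a point of $\mathbb{Q}^2$. Starting from $K_0=K$, cut
$K_{j-1}$ by the balanced hyperplane that Lemma \ref{cut} provides for
$(P_j,z_j)$, and let $K_j$ be a half on which the mean of $g$ is largest. Then
\begin{equation}\label{chain}
M_{K_j}(u)=0,\qquad M_{K_j}(g)\ge\delta\qquad\text{for all }j.
\end{equation}

The compact convex sets $\overline{K_j}$ decrease, so they converge in the
Hausdorff distance to their intersection $C$. By construction $z_j$ is not an
interior point of $P_j(C)$. Thus every projection of $C$ onto two coordinates
has empty interior. Since a nondegenerate triangle stays nondegenerate under one
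of these projections, $C$ is a segment or a point. After a rigid motion,
$C=\{te_1\mid0\le t\le\ell\}$ with $\ell\ge0$.

Set $f(t)=u(te_1)$. As $j\to\infty$,
\[
w_{K_j}(e_1)\to\ell,\qquad
\sup_{x\in K_j}\big(|u(x)-f(x_1)|+|\partial_1u(x)-f'(x_1)|\big)\to0 .
\]
Also $\ell\,|\partial_1u|\le w_K(\nabla u)$, because $0$ and $\ell e_1$ lie in
$\overline K$. Lemma \ref{oneD} on $K_j$ therefore gives
\begin{align*}
\pi^2M_{K_j}(u^2)&=\pi^2\Var_{K_j}\big(f(x_1)\big)+o(1)\\
&\le\ell^2M_{K_j}\big((\partial_1u)^2\big)+o(1)
\le M_{K_j}\big(w_K(\nabla u)^2\big)+o(1).
\end{align*}
This says $M_{K_j}(g)\le o(1)$, contrary to \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{widththm} and \eqref{width} give \eqref{N}. If $n=1$, we may write
$\Omega=(0,\ell)$ and $F(\xi)=c|\xi|$. Then $d_F=\ell/c$, and
$u=\cos(\pi x/\ell)$ gives equality.

Now let $n\ge2$. Suppose that equality holds in \eqref{N}, and let $u$ be a
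minimizer in \eqref{rayleigh}. Since $\nabla u$ is only known to be measurable,
we use its essential graph. Let $S$ be the set of pairs $(p,\xi)$ with
$\xi\neq0$ such that
\[
E_\varepsilon(p,\xi)=\{x\in\Omega\mid|x-p|+|\nabla u(x)-\xi|<\varepsilon\}
\]
has positive measure for every $\varepsilon>0$. A measurable map into $\R^{2n}$
takes values in its essential range almost everywhere. Hence
$(x,\nabla u(x))\in S$ for almost every $x$ with $\nabla u(x)\neq0$. Such $x$
form a set of positive measure, because $u$ is not constant.

\medskip
\noindent{\bf Step 1:} \emph{If $(p,\xi)\in S$, then $\langle\xi,\cdot\rangle$
has a unique minimum point $a_\xi$ and a unique maximum point $b_\xi$ in
$\overline\Omega$. No balanced hyperplane strictly separates two of the points
$p,a_\xi,b_\xi$.}

Take any balanced hyperplane. Summing \eqref{W} over the halves $K$ of $\Omega$
and using \eqref{width}, we get
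\[
\pi^2\int_\Omega u^2\le\sum_K\int_Kw_K(\nabla u)^2
\le d_F^2\int_\Omega F^2(\nabla u)=\pi^2\int_\Omega u^2 .
\]
So $w_K(\nabla u)=d_FF(\nabla u)$ almost everywhere in each half $K$. One of the
halves meets all the nested sets $E_\varepsilon(p,\xi)$ in positive measure. For
this half, continuity of the norms and \eqref{width} give
\begin{equation}\label{full}
p\in\overline K,\qquad w_K(\xi)=w_\Omega(\xi)=d_FF(\xi).
\end{equation}
Let $a$ be any minimum point and $b$ any maximum point of
$\langle\xi,\cdot\rangle$ in $\overline\Omega$. The nonnegative function
$\eta\mapsto d_FF(\eta)-\langle\eta,b-a\rangle$ vanishes at $\xi$, so its
gradient vanishes there:
\[
b-a=d_F\,DF(\xi).
\]
Since $a$ and $b$ were chosen independently, both are unique. Now
$w_K(\xi)=w_\Omega(\xi)$ forces $a_\xi,b_\xi\in\overline K$. By \eqref{full},
all three points lie in $\overline K$.

\medskip
\noindent{\bf Step 2:} \emph{All vectors $\xi$ occurring in $S$ are parallel.}

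This is a variant of the familiar fact that two diameters of a plane set meet.
Suppose that $\xi$ and $\eta$ occur in $S$ and are linearly independent. Then
$P(x)=(\langle\xi,x\rangle,\langle\eta,x\rangle)$ maps $\R^n$ onto $\R^2$. Let
$R$ be the smallest rectangle with sides parallel to the axes that contains
$P(\overline\Omega)$. The points $P(a_\xi)$, $P(a_\eta)$, $P(b_\xi)$,
$P(b_\eta)$ lie on its left, bottom, right and top sides respectively. None is a
corner of $R$, because the smooth domain $\Omega$ has only one supporting
hyperplane at each boundary point. Hence the segments
\[
[P(a_\xi),P(b_\xi)]\qquad\text{and}\qquad[P(a_\eta),P(b_\eta)]
\]
cross transversally at a point $z$ interior to both. Every line through $z$
strictly separates the endpoints of at least one of them. The balanced
hyperplane given by Lemma \ref{cut} thus contradicts Step 1.

\medskip
\noindent{\bf Step 3:} \emph{Conclusion.}

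By Step 2, the unordered pair $\{a_\xi,b_\xi\}=\{a,b\}$ is the same for all
$(p,\xi)\in S$. The line through $a$ and $b$ has measure zero, since $n\ge2$, so
there is $(p,\xi)\in S$ with $p$ off this line. Choose an affine map
$P:\R^n\to\R^2$ taking $p,a,b$ to the vertices of a nondegenerate triangle, and
let $z$ be its centroid. Every line through $z$ strictly separates two of the
vertices, so Lemma \ref{cut} again contradicts Step 1. Therefore \eqref{N} is
strict for $n\ge2$.
\end{proof}

The differentiability of $F$ was used only in Step 1, and the smoothness of
$\partial\Omega$ only in Step 2, where $C^1$ is enough. These two hypotheses
cannot both be dropped. For $F(\xi)=\sum_i|\xi_i|$ and $\Omega=(0,1)^n$ we have
$d_F=1$, and $u=\cos\pi x_1$ gives equality in \eqref{N} in every dimension.

\end{document}
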